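\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\inn}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{Sharp Constraints on the Schmidt Coefficients of Orthonormal Bases in Bipartite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two sharp inequalities that restrict how entanglement is distributed among the vectors of an orthonormal basis of any finite-dimensional bipartite system. First, the concurrence of each basis vector is at most the sum of the concurrences of the others. Equality requires all entangled vectors to lie in a common two-qubit subspace. Second, the geometric entanglement of each basis vector is at most $3+2\sqrt2$ times the total geometric entanglement of the others, and this constant is optimal in every dimension. The non-existence of a two-qubit basis with exactly one entangled vector, proved by Lee, Min, Bae and Lim, is the two-qubit case with vanishing right-hand side. Both inequalities have multipartite versions whose constants do not depend on the number of parties. Completeness of the basis is essential: any $2n-1$ states in $\CC^2\otimes\CC^n$ can be made mutually orthogonal by local unitaries. Finally, for two qubits we give explicit Schmidt decompositions of a basis with any admissible list of Schmidt coefficients.
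\end{abstract}

\section{Introduction}

Orthonormal bases containing entangled states occur throughout quantum information theory. They describe joint measurements, such as the one used in teleportation~\cite{Bennett1993}, and they are the eigenbases of mixed states and of interacting Hamiltonians. In a bipartite system, the entanglement of each basis vector is determined by its Schmidt coefficients. Orthogonality couples the coefficients of different vectors, which raises the question of which coefficients can occur together.

Much of the literature concerns bases whose vectors are all equally entangled. The two-qubit bases of this kind were classified in~\cite{DelSanto2024}. Every state belongs to such a basis when both local dimensions equal $2$, $4$ or $8$~\cite{Pimpel2023}. This was recently extended to two qutrits and further bipartite systems~\cite{Eisfeld2026}, whereas it fails for four qubits~\cite{Pauwels2026}.

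For unequally entangled vectors, Lee, Min, Bae and Lim~\cite{Lee2025} sorted two-qubit orthonormal sets into types according to which members are product (P) or entangled (E). They proved that the type PPPE does not exist and derived Schmidt decompositions for many other types. They gave no general formulas for PEE, EEE, PEEE and EEEE. Earlier, Eakins and Jaroszkiewicz~\cite{Eakins2003} had conjectured that no bipartite basis has exactly one entangled vector. That statement follows from an argument of Bennett \emph{et al.}~\cite{Bennett1999}: the projector complementary to a set of orthogonal product states has a positive partial transpose, and a pure state with this property is product. These exclusion results require all but one of the vectors to be exactly product. To our knowledge, no sharp quantitative constraint valid in general dimensions has been given.

Our main result consists of two such constraints. For every orthonormal basis $\psi_1,\dots,\psi_N$ of $\CC^m\otimes\CC^n$, where $N=mn$, we prove
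\begin{equation}
C(\psi_1)\le\sum_{j=2}^N C(\psi_j),
\qquad
g(\psi_1)\le(3+2\sqrt2)\sum_{j=2}^N g(\psi_j). \label{eq:main}
\end{equation}
Here $C$ is the concurrence and $g$ is the geometric measure of entanglement. Both constants are optimal for all $m,n\ge2$. We also find the exact minimum of $\sum_{j\ge2}g(\psi_j)$ for each value $g(\psi_1)\le1/2$. The first inequality compares different vectors across one cut. It is therefore distinct from the polygon inequality of~\cite{Qian2018}, which compares different cuts of one multipartite state.

The proofs start from an observation of DiVincenzo, Terhal and Thapliyal~\cite{DiVincenzo2000}: the partial transpose of a mixture of $k$ product states has rank at most $k$. We extend this rank count to entangled vectors in two ways, using a local filter for the concurrence and a resolvent for the geometric measure. For two qubits alone, the admissible concurrences can also be read off from a matrix theorem of Thompson~\cite{Thompson1979}, as we explain in Section~\ref{sec:two}. That route uses the description of two-qubit product states by a single quadratic equation, which is unavailable in larger systems.

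The remainder of the paper proceeds from single states to complete bases. Section~\ref{sec:single} collects the facts we need about one state. Section~\ref{sec:sets} constructs incomplete orthonormal sets with prescribed concurrences. Section~\ref{sec:bases} establishes the inequalities~\eqref{eq:main} and their multipartite versions. Section~\ref{sec:two} gives formulas for two-qubit bases of all types. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:conclusion} concludes. The results are listed in Table~\ref{tab:summary}.

\begin{table}[t]
\caption{Summary of the results. The dimension of the whole system is $N$.}
\label{tab:summary}
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
System & Vectors & Result & Location\\
\midrule
Bipartite & $N-1$ & All concurrences in $[0,1]$ can be prescribed & Theorem~\ref{thm:free}\\
Bipartite & $N$ & Sharp polygon inequality for the concurrence & Theorem~\ref{thm:polygon}\\
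Bipartite & $N$ & Sharp bounds for the geometric measure & Theorem~\ref{thm:geometric}\\
Multipartite & $N$ & Bounds independent of the number of parties & Theorem~\ref{thm:multi}\\
Two qubits & $4$ & Schmidt decompositions for all types & Proposition~\ref{prop:normal}\\
Two qubits & $4$ & Explicit basis for every admissible list & Theorem~\ref{thm:two}\\
\bottomrule
\end{tabular}
\end{table}

\section{Schmidt Decompositions and Partial Transposes of Pure States} \label{sec:single}

We consider a system $AB$ with Hilbert space $\CC^m\otimes\CC^n$ and put $N=mn$. To fix notation, we assume $2\le m\le n$. Every vector, normalized or not, has a Schmidt decomposition
\begin{equation}
\ket{\chi}=\sum_{k=0}^{m-1}\sqrt{\lambda_k}\,\ket{u_k}\otimes\ket{v_k},
\qquad \lambda_0\ge\lambda_1\ge\dots\ge\lambda_{m-1}\ge0, \label{eq:SD}
\end{equation}
with orthonormal families $\{u_k\}$ and $\{v_k\}$. We call the numbers $\lambda_k=\lambda_k(\chi)$ the \emph{Schmidt weights}. Their square roots are the Schmidt coefficients, which are the singular values of the coefficient matrix of $\chi$.

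For a unit vector $\psi$ with reduced state $\rho_A$, the concurrence~\cite{Wootters1998,Rungta2001} and the geometric measure of entanglement~\cite{Wei2003} are
\begin{align}
C(\psi)&=\sqrt{2(1-\Tr\rho_A^2)}=2\Big(\sum_{k<l}\lambda_k\lambda_l\Big)^{1/2},\\
g(\psi)&=1-\max_{\|u\|=\|v\|=1}|\inn{u\otimes v}{\psi}|^2=1-\lambda_0.
\end{align}
If the Schmidt rank is at most two, then $g=(1-\sqrt{1-C^2})/2$, and either quantity determines the Schmidt coefficients. We also use
\begin{equation}
C^-(\psi)=2\sqrt{\lambda_0\lambda_1},\qquad C^+(\psi)=2\sqrt{(1-\lambda_0)(1-\lambda_1)}.
\end{equation}

\begin{Prop}[Bounds on the Concurrence] \label{prop:sandwich}
Every unit vector satisfies $C^-\le C\le C^+$. Each of the two inequalities is an equality if and only if the Schmidt rank is at most two.
\end{Prop}

To see this, put $R=\sum_{k\ge2}\lambda_k<1$ and $Q=\sum_{2\le k<l}\lambda_k\lambda_l\le R^2/2$. Since $1-\lambda_0=\lambda_1+R$ and $1-\lambda_1=\lambda_0+R$, we have
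\begin{equation}
C^2-(C^-)^2=4\big(R(1-R)+Q\big),\qquad (C^+)^2-C^2=4(R^2-Q).
\end{equation}
Both differences vanish for $R=0$ and are positive for $R>0$.

Let $\Gamma$ denote transposition of subsystem $B$, and let $v^*$ denote the complex conjugate of $v$, both in the computational basis. The next proposition records standard facts. Part~(b) is the property of the reduction map that relates it to transposition~\cite{Horodecki1999}.

\begin{Prop}[Partial Transpose] \label{prop:PT}
Let $\chi$ be as in Eq.~\eqref{eq:SD}, and let $W=(\proj{\chi})^\Gamma$.
\begin{enumerate}
\item[(a)] The eigenvalues of $W$ are the numbers $\lambda_k$, the numbers $\pm\sqrt{\lambda_k\lambda_l}$ with $k<l$, and zeros. Counted with multiplicity, the second largest is $\sqrt{\lambda_0\lambda_1}$.
\item[(b)] $W\le(\Tr_B\proj{\chi})\otimes I$.
\item[(c)] $\bra{u\otimes v}W\ket{u\otimes v}=|\inn{u\otimes v^*}{\chi}|^2$ for all $u$ and $v$.
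\end{enumerate}
\end{Prop}

For the proof, complete $\{v_k\}$ to an orthonormal basis and write $\ket{k,l}=\ket{u_k}\otimes\ket{v_l^*}$. Then
\begin{equation}
W=\sum_{k,l=0}^{m-1}\sqrt{\lambda_k\lambda_l}\,\ket{k,l}\bra{l,k}. \label{eq:blocks}
\end{equation}
Thus $W$ multiplies $\ket{k,k}$ by $\lambda_k$, exchanges $\ket{k,l}$ and $\ket{l,k}$ with the factor $\sqrt{\lambda_k\lambda_l}$ for $k<l<m$, and annihilates the other basis vectors. This gives~(a). The operator $(\Tr_B\proj{\chi})\otimes I-W$ is a direct sum of non-negative numbers and of the positive semidefinite blocks
\begin{equation}
\begin{bmatrix}\lambda_k&-\sqrt{\lambda_k\lambda_l}\\-\sqrt{\lambda_k\lambda_l}&\lambda_l\end{bmatrix},
\end{equation}
which gives~(b). Part~(c) follows from $\Tr(X^\Gamma Y)=\Tr(XY^\Gamma)$.

\section{Orthonormal Sets with Prescribed Concurrences} \label{sec:sets}

In this section, we show that omitting a single vector from a basis removes every constraint on concurrences in the interval $[0,1]$. The construction uses successive plane rotations, in the manner of the constructive proof of the Schur--Horn theorem~\cite{Chan1983}.

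\begin{Prop}[Interlacing] \label{prop:interlace}
Let $w_1,\dots,w_{q+1}$ be orthonormal vectors, with $q\ge1$, and suppose that
\begin{equation}
C(w_1)\ge t_1\ge C(w_2)\ge t_2\ge\dots\ge t_q\ge C(w_{q+1}).
\end{equation}
Then their span contains $q$ orthonormal vectors with concurrences $t_1,\dots,t_q$.
\end{Prop}

We use induction on $q$. For $0\le s\le\pi/2$, consider the orthonormal pair
\begin{equation}
a(s)=\cos s\,w_1+\sin s\,w_2,\qquad b(s)=-\sin s\,w_1+\cos s\,w_2.
\end{equation}
If $q=1$, continuity gives an $s$ with $C(a(s))=t_1$. If $q\ge2$, the continuous function
\begin{equation}
\min\{C(a(s))-t_1,\ C(b(s))-t_2\}
\end{equation}
is non-negative at $s=0$ and non-positive at $s=\pi/2$, so it has a zero. There, one vector of the pair meets its target exactly, and we keep it. The other vector $w$ has concurrence at least its own target $t\in\{t_1,t_2\}$. Since $t\ge C(w_3)$, the induction hypothesis applies to $w,w_3,\dots,w_{q+1}$ with targets $t,t_3,\dots,t_q$. This proves Proposition~\ref{prop:interlace}.

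\begin{Thm}[Incomplete Sets] \label{thm:free}
For any $c_1,\dots,c_{N-1}\in[0,1]$, there are $N-1$ orthonormal vectors in $\CC^m\otimes\CC^n$ with these concurrences. In particular, any $2n-1$ pure states in $\CC^2\otimes\CC^n$ become mutually orthogonal after a suitable local unitary is applied to each of them.
\end{Thm}

The proof has two steps.

(i) We arrange the computational basis vectors $\ket{ab}$, viewed as cells of an $m\times n$ array, into $\lfloor N/2\rfloor$ disjoint pairs whose members differ in both indices. If an array has an even number of rows and at least two columns, pair $(2i,b)$ with $(2i+1,b+1)$, reading the column index cyclically. The same works with rows and columns exchanged. If $m$ and $n$ are both odd, split the array into a $3\times3$ corner, an $(m-3)\times n$ array and a $3\times(n-3)$ array. The last two are handled as before. In the corner, pair $(a,b)$ with $(b,a)$ for $a\ne b$, and pair $(0,0)$ with $(1,1)$.

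(ii) Order the targets so that $c_1\ge\dots\ge c_{N-1}$. Rotating a pair by an angle $s\in[0,\pi/4]$ gives two orthonormal vectors, both of concurrence $\sin2s$. Rotate the $i$th pair so that this value is $c_{2i-1}$. Keep one of the two vectors and call the other $w_i$. If $N$ is odd, append the unpaired product vector to the list of the $w_i$. The remaining targets $c_2,c_4,\dots$ interlace the concurrences of the $w_i$, so Proposition~\ref{prop:interlace} supplies the remaining vectors.

For $m=2$, every concurrence lies in $[0,1]$ and determines the state up to local unitaries. This gives the last assertion of the theorem. For two qubits, it shows that PEE-type and EEE-type sets exist with arbitrary Schmidt coefficients of their entangled members.

\section{Entanglement Inequalities for Orthonormal Bases} \label{sec:bases}

We now turn to complete bases $\psi_1,\dots,\psi_N$. The ordering is arbitrary, so each statement about $\psi_1$ applies to every basis vector.

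\subsection{Polygon Inequality for the Concurrence}

\begin{Thm}[Polygon Inequality] \label{thm:polygon}
Every orthonormal basis of $\CC^m\otimes\CC^n$ satisfies
\begin{equation}
C^+(\psi_1)\le\sum_{j=2}^N C^-(\psi_j), \label{eq:strong}
\end{equation}
and therefore
\begin{equation}
C(\psi_1)\le\sum_{j=2}^N C(\psi_j). \label{eq:polygon}
\end{equation}
If $\psi_1$ is entangled and equality holds in Eq.~\eqref{eq:polygon}, then the supports $S_A$ and $S_B$ of its reduced states are two-dimensional, and every entangled basis vector lies in $S_A\otimes S_B$.
\end{Thm}

If $\psi_1$ is product, the left-hand sides vanish. We may therefore assume that its Schmidt weights $\lambda_k$ satisfy $\lambda_0<1$.

(i) Let $\rho_A$ be the reduced state of $\psi_1$. Partial transposition of the completeness relation, followed by Proposition~\ref{prop:PT}(b), gives
\begin{equation}
\sum_{j=2}^N(\proj{\psi_j})^\Gamma=I-(\proj{\psi_1})^\Gamma\ge(I-\rho_A)\otimes I.
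\end{equation}
Define the local filter $K=(I-\rho_A)^{-1/2}$, the unnormalized vectors $\chi_j=(K\otimes I)\psi_j$, and the operators $W_j=(\proj{\chi_j})^\Gamma$. Conjugation by $K\otimes I$ commutes with $\Gamma$, so
\begin{equation}
\sum_{j=2}^N W_j\ge I. \label{eq:filtered}
\end{equation}

(ii) For each $j\ge2$, choose an eigenvector of $W_j$ for its largest eigenvalue. There are only $N-1$ of these vectors, so some unit vector $\phi$ is orthogonal to all of them. Then $\bra{\phi}W_j\ket{\phi}$ is at most the second largest eigenvalue of $W_j$. By Eq.~\eqref{eq:filtered} and Proposition~\ref{prop:PT}(a),
\begin{equation}
1\le\sum_{j=2}^N\sqrt{\lambda_0(\chi_j)\lambda_1(\chi_j)}. \label{eq:second}
\end{equation}

(iii) The product of the two largest singular values of a matrix is the operator norm of its second exterior power, and is therefore submultiplicative~\cite{Bhatia1997}. The coefficient matrix of $\chi_j$ is $K$ times that of $\psi_j$. The two largest singular values of $K$ are $(1-\lambda_0)^{-1/2}$ and $(1-\lambda_1)^{-1/2}$. Hence
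\begin{equation}
\sqrt{\lambda_0(\chi_j)\lambda_1(\chi_j)}
\le\sqrt{\frac{\lambda_0(\psi_j)\lambda_1(\psi_j)}{(1-\lambda_0)(1-\lambda_1)}}
=\frac{C^-(\psi_j)}{C^+(\psi_1)}. \label{eq:submult}
\end{equation}
Equations~\eqref{eq:second} and~\eqref{eq:submult} give Eq.~\eqref{eq:strong}. Proposition~\ref{prop:sandwich} then gives Eq.~\eqref{eq:polygon}.

(iv) Suppose that equality holds in Eq.~\eqref{eq:polygon}. By Proposition~\ref{prop:sandwich}, every basis vector has Schmidt rank at most two. Moreover, Eq.~\eqref{eq:submult} is an equality for every $j$. Let $\psi_j$ be entangled, let $S_j$ be the two-dimensional support of its reduced state on $A$, and let $Z_j$ be the compression of $K^2$ to $S_j$. Then
\begin{equation}
\lambda_0(\chi_j)\lambda_1(\chi_j)=\lambda_0(\psi_j)\lambda_1(\psi_j)\det Z_j.
\end{equation}
Thus $\det Z_j$ is the product of the two largest eigenvalues of $K^2$. By Cauchy interlacing, the eigenvalues of $Z_j$ equal these two eigenvalues, so $\Tr Z_j$ is their sum. They are both greater than one and their eigenvectors span $S_A$, while all other eigenvalues of $K^2$ equal one. This forces $S_j=S_A$. Exchanging the roles of $A$ and $B$ gives the same conclusion on $B$, and completes the proof of Theorem~\ref{thm:polygon}.

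Theorem~\ref{thm:polygon} excludes bases with exactly one entangled vector. It also shows that if exactly two vectors are entangled, then both have Schmidt rank two and the same Schmidt coefficients. In particular, the interval $[0,1]$ in Theorem~\ref{thm:free} cannot be enlarged.

No further homogeneous linear constraint on the concurrences exists.

\begin{Prop}[Completeness] \label{prop:complete}
Suppose that $\sum_j a_jC(\psi_j)\ge0$ for all orthonormal bases of $\CC^m\otimes\CC^n$, with fixed real numbers $a_j$. Then this inequality is a non-negative combination of polygon inequalities and of the inequalities $C(\psi_j)\ge0$.
\end{Prop}

Indeed, replacing $\ket{00}$ and $\ket{11}$ in the computational basis by $(\ket{00}\pm\ket{11})/\sqrt2$ and reordering shows that $a_i+a_j\ge0$ for all $i\ne j$. If no coefficient is negative, there is nothing to prove. If, say, $a_1<0$, then $a_j\ge|a_1|$ for all $j\ge2$. Subtracting $|a_1|\big(\sum_{j\ge2}C(\psi_j)-C(\psi_1)\big)$ then leaves only non-negative coefficients.

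\subsection{Sharp Bounds for the Geometric Measure}

For weakly entangled vectors, $C$ is close to $2\sqrt g$. The polygon inequality alone would therefore allow a maximally entangled vector to be accompanied by $N-1$ vectors of total geometric entanglement $O(1/N)$. The next theorem rules this out.

\begin{Thm}[Geometric Measure] \label{thm:geometric}
For an orthonormal basis of $\CC^m\otimes\CC^n$, put $g=g(\psi_1)$ and $G=\sum_{j\ge2}g(\psi_j)$. Then
\begin{equation}
g\le(3+2\sqrt2)\,G \label{eq:linear}
\end{equation}
and
\begin{equation}
G\ge\frac{3-\sqrt{9-4g(1-g)}}{2}. \label{eq:curve}
\end{equation}
For all $m,n\ge2$ and every $g\in[0,1/2]$, some basis attains equality in Eq.~\eqref{eq:curve}. For $g=1/2$, this basis also attains equality in Eq.~\eqref{eq:linear}.
\end{Thm}

Equation~\eqref{eq:linear} says that no basis vector carries more than the fraction
\begin{equation}
\frac{3+2\sqrt2}{4+2\sqrt2}=\cos^2\frac{\pi}{8}
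\end{equation}
of the total geometric entanglement. For qubit--qudit systems, where $g\le1/2$ always holds, Eq.~\eqref{eq:curve} gives the exact minimum of $G$ for every choice of $\psi_1$. Theorem~\ref{thm:geometric} is proved in Appendix~\ref{app:geometric}.

\subsection{Extension to Multipartite Systems}

Consider $p\ge2$ parties with finite local dimensions, each at least two. For a unit vector $\psi$, let $\rho_T$ be its reduced state on a subset $T$ of the parties. Let $\omega(\psi)$ be its largest squared overlap with a fully product state. The multipartite concurrence~\cite{Carvalho2004} and geometric measure~\cite{Wei2003} are
\begin{equation}
C_p(\psi)=2^{1-p/2}\Big(\sum_T(1-\Tr\rho_T^2)\Big)^{1/2},\qquad g_p(\psi)=1-\omega(\psi).
\end{equation}
The sum runs over all subsets, and the empty and full subsets contribute zero.

\begin{Thm}[Multipartite Bases] \label{thm:multi}
Every orthonormal basis of a $p$-partite system satisfies
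\begin{equation}
C_p(\psi_1)\le\sum_{j\ge2}C_p(\psi_j),\qquad
g_p(\psi_1)\le6(3+2\sqrt2)\sum_{j\ge2}g_p(\psi_j).
\end{equation}
\end{Thm}

Up to a constant factor, $C_p$ is the Euclidean norm of the vector of concurrences across all cuts. The first inequality follows from Theorem~\ref{thm:polygon}, applied to each cut, and the triangle inequality.

For the second, we use the analysis of the product test. Its acceptance probability is $2^{-p}\sum_T\Tr\rho_T^2$~\cite{Harrow2013}, and Soleimanifar and Wright~\cite{Soleimanifar2022} proved that this is at most $(2+\omega^2)/3$. The average of $1-\Tr\rho_T^2$ is therefore at least $(1-\omega^2)/3\ge g_p/3$. If $g_p(\psi_1)>0$, some non-trivial cut $T$ consequently satisfies
\begin{equation}
\tfrac13\,g_p(\psi_1)\le1-\Tr\rho_T^2\le1-\big(1-g_T(\psi_1)\big)^2\le2g_T(\psi_1),
\end{equation}
where $g_T$ is the geometric measure across that cut. It remains to apply Eq.~\eqref{eq:linear} to this cut and to use $g_T(\psi_j)\le g_p(\psi_j)$.

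\section{Schmidt Decomposition Formulas for Two-Qubit Bases of All Types} \label{sec:two}

In this section, $m=n=2$. We first give one formula that covers every basis. We then choose its parameters to produce prescribed Schmidt coefficients.

\subsection{General Form of a Basis}

For real $\alpha,\beta$ and a unit vector $\bnu=(x,y,z)=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$, let $\ket{\alpha,\beta;\bnu}=\sum_{a,b}M_{ab}\ket{ab}$ be the state with coefficient matrix
\begin{equation}
M=\begin{bmatrix}
\cos\frac\theta2\cos\alpha & e^{i\varphi}\sin\frac\theta2\cos\beta\\[2pt]
e^{i\varphi}\sin\frac\theta2\sin\beta & \cos\frac\theta2\sin\alpha
\end{bmatrix}. \label{eq:M}
\end{equation}
It is determined by $\alpha$, $\beta$ and $\bnu$ up to a phase. Define a vector $\mathbf r$, with length $r$ and polar angles $\vartheta,\eta$, by
\begin{equation}
\begin{split}
\mathbf r&=\Big(x\sin(\alpha+\beta),\ y\sin(\beta-\alpha),\ \tfrac{1+z}{2}\cos2\alpha+\tfrac{1-z}{2}\cos2\beta\Big)\\
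&=r\,(\sin\vartheta\cos\eta,\ \sin\vartheta\sin\eta,\ \cos\vartheta).
\end{split} \label{eq:bloch}
\end{equation}
If $r=0$, the angles may be chosen freely.

\begin{Prop}[All Types] \label{prop:normal}
For all $\alpha,\beta$ and all unit vectors $\bnu,\bnu'$, the states
\begin{equation}
\begin{aligned}
\ket{\psi_1}&=\ket{\alpha,\beta;\bnu}, &
\ket{\psi_3}&=\ket{\alpha-\tfrac\pi2,\beta-\tfrac\pi2;\bnu'},\\
\ket{\psi_2}&=\ket{\alpha,\beta;-\bnu},\qquad &
\ket{\psi_4}&=\ket{\alpha-\tfrac\pi2,\beta-\tfrac\pi2;-\bnu'}
\end{aligned} \label{eq:basis}
\end{equation}
form an orthonormal basis. Up to a common local unitary and individual phases, every two-qubit orthonormal basis has this form with $\sin2\alpha\ge\sin2\beta\ge0$. The Schmidt decomposition of $\ket{\alpha,\beta;\bnu}$ is given by $\lambda_k=(1+(-1)^kr)/2$ and
\begin{equation}
\ket{u_0}=\begin{bmatrix}\cos\frac\vartheta2\\[2pt] e^{i\eta}\sin\frac\vartheta2\end{bmatrix},\qquad
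\ket{u_1}=\begin{bmatrix}-e^{-i\eta}\sin\frac\vartheta2\\[2pt] \cos\frac\vartheta2\end{bmatrix},\qquad
\sqrt{\lambda_k}\,\ket{v_k}=M^{\mathsf T}\ket{u_k^*}. \label{eq:vectors}
\end{equation}
\end{Prop}

Equation~\eqref{eq:basis} rests on the canonical form of Niu and Griffiths~\cite{Niu1999} for two-dimensional subspaces. A different six-parameter description of two-qubit bases appears in~\cite{DelSanto2024}. Since every orthonormal set extends to a basis, Proposition~\ref{prop:normal} also covers the types PEE and EEE. A proof is included in Appendix~\ref{app:normal}.

\subsection{Bases with Prescribed Schmidt Coefficients}

\begin{Thm}[Prescribed Concurrences] \label{thm:two}
Numbers $C_1,\dots,C_4\in[0,1]$ are the concurrences of a two-qubit orthonormal basis if and only if
\begin{equation}
C_i\le\sum_{j\ne i}C_j\le2+C_i\qquad(i=1,2,3,4). \label{eq:region}
\end{equation}
If these conditions hold and the $C_i$ are not all zero, such a basis is given by Eq.~\eqref{eq:basis} with the following parameters. Put
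\begin{equation}
\delta=\max\{|C_1-C_2|,|C_3-C_4|\},\qquad \sigma=\max\{C_1+C_2,\ C_3+C_4\}, \label{eq:ds}
\end{equation}
and choose angles satisfying
\begin{gather}
\sin2\alpha=\frac{\sigma+\delta}{2},\qquad \sin2\beta=\frac{\sigma-\delta}{2}, \label{eq:ab}\\
(C_1+C_2)^2=\delta^2\cos^2\xi+\sigma^2\sin^2\xi,\qquad C_1-C_2=\delta\cos\zeta. \label{eq:xz}
\end{gather}
Then take
\begin{equation}
\bnu=\Big(\cos\xi\sqrt{1-\tfrac{\delta^2}{\sigma^2}\cos^2\zeta},\ \ \sin\xi\sin\zeta,\ \ \tfrac{C_1+C_2}{\sigma}\cos\zeta\Big), \label{eq:nu}
\end{equation}
and obtain $\bnu'$ from Eqs.~\eqref{eq:xz} and~\eqref{eq:nu} with $(C_3,C_4)$ in place of $(C_1,C_2)$.
\end{Thm}

Appendix~\ref{app:two} gives a direct proof. The criterion~\eqref{eq:region} can alternatively be deduced from Thompson's theorem on the diagonal entries of complex symmetric matrices with given singular values~\cite{Thompson1979}. The link is the symmetric bilinear form
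\begin{equation}
\Omega(\chi,\chi')=\chi_{00}\chi'_{11}+\chi_{11}\chi'_{00}-\chi_{01}\chi'_{10}-\chi_{10}\chi'_{01}, \label{eq:form}
\end{equation}
which satisfies $C(\psi)=|\Omega(\psi,\psi)|$~\cite{Wootters1998}. As the basis varies, the matrix with entries $\Omega(\psi_i,\psi_j)$ runs through all symmetric unitary matrices of order four. What Theorem~\ref{thm:two} adds to that deduction is the explicit basis.

For the type PEEE, the criterion says that the three non-zero concurrences are the sides of a possibly degenerate triangle of perimeter at most two. It also recovers relations found in~\cite{Lee2025} for bases with maximally entangled (M) members. A PMEE-type basis has $C_3+C_4=1$, and an MMEE-type basis has $C_3=C_4$.

\section{Examples} \label{sec:examples}

We first exhibit a basis that attains both constants in Eq.~\eqref{eq:main}. For $j=2,3,4$, let
\begin{equation}
\ket{a_j}=\cos\tfrac{\pi j}{3}\ket0+\sin\tfrac{\pi j}{3}\ket1,\qquad
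\ket{b_j}=-\sin\tfrac{\pi j}{3}\ket0+\cos\tfrac{\pi j}{3}\ket1,
\end{equation}
and consider
\begin{equation}
\ket{\psi_1}=\frac{\ket{01}-\ket{10}}{\sqrt2},\qquad
\ket{\psi_j}=\frac{\sqrt2+1}{\sqrt6}\ket{a_j}\otimes\ket{a_j}-\frac{\sqrt2-1}{\sqrt6}\ket{b_j}\otimes\ket{b_j}.
\end{equation}
The last three states are symmetric and hence orthogonal to $\psi_1$. Their mutual inner products are $\cos^2\frac\pi3-\frac13\sin^2\frac\pi3=0$. Each has $C=1/3$ and $g=(3-2\sqrt2)/6$, whereas $C(\psi_1)=1$ and $g(\psi_1)=1/2$. Both inequalities in Eq.~\eqref{eq:main} are thus equalities. Adding the computational basis vectors outside $\CC^2\otimes\CC^2$ gives an extremal basis of any larger bipartite system.

Next, we construct an EEEE-type basis with the four distinct concurrences $(\frac45,\frac35,\frac25,\frac15)$. Theorem~\ref{thm:two} gives $\delta=1/5$, $\sigma=7/5$ and
\begin{equation}
\sin2\alpha=\tfrac45,\qquad \sin2\beta=\tfrac35,\qquad \bnu=(0,0,1),\qquad \bnu'=\big(\tfrac{2\sqrt{10}}{7},0,\tfrac37\big).
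\end{equation}
The Schmidt vectors follow from Eq.~\eqref{eq:vectors}. By contrast, the list $(0,\frac7{10},\frac7{10},\frac7{10})$ violates Eq.~\eqref{eq:region}. No two-qubit basis has these concurrences, although its type PEEE exists and any three of its entries belong to an orthonormal set.

Finally, the inequalities do not follow from the completeness relation alone. Let $\tau_1,\dots,\tau_4$ be qubit states whose Bloch vectors form a regular tetrahedron. The standard identity
\begin{equation}
\proj{\psi_1}+\frac34\sum_{j=1}^4\proj{\tau_j}\otimes\proj{\tau_j}=I,
\end{equation}
with $\psi_1$ the singlet, describes a rank-one measurement with one maximally entangled outcome and four product outcomes. A single extra outcome thus destroys both inequalities. This is why the proofs must use the fact that only $N-1$ vectors accompany $\psi_1$.

\section{Conclusion} \label{sec:conclusion}

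We have extended the exclusion of PPPE-type two-qubit bases to sharp inequalities for all finite-dimensional bipartite systems. Section~\ref{sec:sets} showed that $N-1$ orthonormal vectors can have arbitrary concurrences in $[0,1]$. Section~\ref{sec:bases} showed that the concurrences of a complete basis obey the polygon inequality, and that no vector carries more than the fraction $\cos^2(\pi/8)$ of the total geometric entanglement. Section~\ref{sec:two} gave an explicit two-qubit basis for every admissible list of Schmidt coefficients.

The inequalities apply to any orthonormal eigenbasis of a mixed state or Hamiltonian. If one eigenvector has geometric entanglement $g$ across a cut, the others together have at least $(3-2\sqrt2)g$, however large the system is.

Some questions remain open. We have not determined the full set of admissible Schmidt coefficients beyond two qubits. Our inequalities are not sufficient for this purpose, since the reduced states must also sum to a multiple of the identity. We also do not know the exact minimum of $G$ for $g>1/2$, or the best constant for the geometric measure in Theorem~\ref{thm:multi}.

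\appendix

\section{Proof of Theorem~\ref{thm:geometric}} \label{app:geometric}

Both inequalities are trivial for $g=0$, so we assume $g>0$. We write $\lambda_k$ for the Schmidt weights of $\psi_1$, so that $\lambda_0=1-g$.

(i) We first bound $G$ by a trace. For each $j\ge2$, choose a unit product vector $\pi_j=a_j\otimes b_j$ with $|\inn{\pi_j}{\psi_j}|^2=1-g(\psi_j)$. Let $\Phi$ be a non-zero vector orthogonal to the $N-1$ vectors $a_j\otimes b_j^*$. Its norm will be chosen later. Put $W=(\proj{\Phi})^\Gamma$. By Proposition~\ref{prop:PT}(c),
\begin{equation}
\bra{\pi_j}W\ket{\pi_j}=0\qquad(j\ge2). \label{eq:null}
\end{equation}

Let $\mu_0\ge\mu_1\ge\cdots$ be the Schmidt weights of $\Phi$. Define $f(t)=t/(1+t)$ and $h_k=f(\mu_k)$, so that $h_0\ge h_1\ge\cdots\ge0$ and
\begin{equation}
1-h_k-h_l=\frac{1-\mu_k\mu_l}{(1+\mu_k)(1+\mu_l)}. \label{eq:hh}
\end{equation}
Call the norm of $\Phi$ \emph{admissible} if $h_0+h_1<1$, or equivalently $\mu_0\mu_1<1$. In that case $I+W$ is positive definite by Proposition~\ref{prop:PT}(a). The Cauchy--Schwarz inequality and Eq.~\eqref{eq:null} give
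\begin{equation}
1-g(\psi_j)\le\bra{\pi_j}(I+W)\ket{\pi_j}\,\bra{\psi_j}(I+W)^{-1}\ket{\psi_j}
=1-\bra{\psi_j}f(W)\ket{\psi_j}.
\end{equation}
Summing over $j\ge2$, we obtain
\begin{equation}
G\ge\Tr f(W)-\bra{\psi_1}f(W)\ket{\psi_1}. \label{eq:trace}
\end{equation}

(ii) We estimate the two terms for an admissible norm. Since $f(t)+f(-t)=-2t^2/(1-t^2)$, Proposition~\ref{prop:PT}(a) and Eq.~\eqref{eq:hh} yield
\begin{equation}
\Tr f(W)=\sum_kh_k-2\sum_{k<l}\frac{h_kh_l}{1-h_k-h_l}. \label{eq:trf}
\end{equation}
For $s,t\ge0$ with $st\le1$, we have
\begin{equation}
f(s^2)+f(t^2)-2f(st)=\frac{(s-t)^2(1-st)}{(1+s^2)(1+t^2)(1+st)}\ge0.
\end{equation}
Hence $f(\pm\sqrt{\mu_k\mu_l})\le(h_k+h_l)/2$ for $k\ne l$. Let $u_k$ and $v_k$ be the Schmidt vectors of $\Phi$, and put $H_A=\sum_kh_k\proj{u_k}$ and $H_B=\sum_kh_k\proj{v_k^*}$. Then
\begin{equation}
f(W)\le\tfrac12(H_A\otimes I+I\otimes H_B).
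\end{equation}
To check this, use the blocks of Eq.~\eqref{eq:blocks}. Both sides act as $h_k$ on $\ket{k,k}$. On the span of $\ket{k,l}$ and $\ket{l,k}$, the right-hand side is the scalar $(h_k+h_l)/2$. On the remaining basis vectors, the left-hand side vanishes and the right-hand side is non-negative.

Both reduced states of $\psi_1$ have the eigenvalues $\lambda_k$, up to additional zeros. Von Neumann's trace inequality~\cite{Horn2013} therefore gives
\begin{equation}
\bra{\psi_1}f(W)\ket{\psi_1}\le\sum_k\lambda_kh_k. \label{eq:vN}
\end{equation}
Combining Eqs.~\eqref{eq:trace}, \eqref{eq:trf} and~\eqref{eq:vN}, we find that for every admissible norm
\begin{equation}
G\ge L-\frac{2E}{1-h_0-h_1},\qquad L=\sum_k(1-\lambda_k)h_k,\qquad E=\sum_{k<l}h_kh_l. \label{eq:key}
\end{equation}
As $\|\Phi\|$ increases from $0$ to $\infty$, each non-zero $h_k$ increases continuously from $0$ to $1$. The two inequalities of the theorem come from two choices of this norm.

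(iii) We prove Eq.~\eqref{eq:linear}. Put $H=\sum_kh_k$ and $\|h\|^2=\sum_kh_k^2$, so that $H^2=\|h\|^2+2E$. Since $\sum_k\lambda_k^2\le\lambda_0=1-g$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}
\sum_k\lambda_kh_k+\sqrt{2gE}\le\sqrt{1-g}\,\|h\|+\sqrt g\sqrt{2E}\le H.
\end{equation}
Thus $2E\le L^2/g$. Also $L\ge gH\ge g(h_0+h_1)$, because $1-\lambda_k\ge g$ for every $k$.

The quantity $L$ tends to $0$ as $\|\Phi\|\to0$, and its limit as $\|\Phi\|\to\infty$ is at least $g$. For any $x\in(0,1)$, we may therefore choose the norm so that $L=gx$. Then $h_0+h_1\le x<1$, so this norm is admissible, and Eq.~\eqref{eq:key} gives
\begin{equation}
G\ge g\Big(x-\frac{x^2}{1-x}\Big).
\end{equation}
Taking $x=1-1/\sqrt2$ yields $G\ge(3-2\sqrt2)g$, which is Eq.~\eqref{eq:linear}.

(iv) We prove Eq.~\eqref{eq:curve}. Put $c=2\sqrt{g(1-g)}\in(0,1]$. If $\Phi$ is a product vector, then $E=0$ and every norm is admissible. Letting $\|\Phi\|\to\infty$ in Eq.~\eqref{eq:key} gives $G\ge g$. This suffices, because
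\begin{equation}
\frac{3-\sqrt{9-c^2}}{2}=\frac{2g(1-g)}{3+\sqrt{9-c^2}}\le g.
\end{equation}

Suppose now that $\Phi$ is entangled. Put $R=\sum_{k\ge2}h_k$, $a=h_0+R$ and $b=h_1+R$. Since $\sum_k\lambda_kh_k\le(1-g)h_0+gh_1$, we have
\begin{equation}
L\ge ga+(1-g)b.
\end{equation}
Moreover, $E\le ab$ and $h_0+h_1\le a+b$. As the norm increases, $a+b$ increases from $0$ and reaches $1$ at a finite norm, where $ab>0$. All smaller norms are admissible. On this range,
\begin{equation}
y=\frac{ab}{1-a-b}
\end{equation}
takes every positive value. The definition of $y$ gives $(a+y)(b+y)=y(1+y)$. By Eq.~\eqref{eq:key} and the inequality of arithmetic and geometric means,
\begin{equation}
G\ge g(a+y)+(1-g)(b+y)-3y\ge c\sqrt{y(1+y)}-3y.
\end{equation}
For $2y+1=3/\sqrt{9-c^2}$, the right-hand side equals $(3-\sqrt{9-c^2})/2$. This is Eq.~\eqref{eq:curve}.

(v) It remains to show that the bounds are attained. Let $g\in[0,1/2]$ and $c=2\sqrt{g(1-g)}$. The list $(c,c/3,c/3,c/3)$ satisfies Eq.~\eqref{eq:region}. By Theorem~\ref{thm:two}, whose proof is independent of this appendix, some two-qubit basis has these concurrences. Complete it by computational basis vectors to a basis of $\CC^m\otimes\CC^n$. Then $g(\psi_1)=g$ and
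\begin{equation}
G=\frac32\Big(1-\sqrt{1-c^2/9}\Big)=\frac{3-\sqrt{9-c^2}}{2}.
\end{equation}
For $g=1/2$, this equals $(3-2\sqrt2)g$. Theorem~\ref{thm:geometric} follows.

\section{Proof of Proposition~\ref{prop:normal}} \label{app:normal}

(i) Consider the vectors
\begin{equation}
\ket{e_\alpha}=\cos\alpha\ket{00}+\sin\alpha\ket{11},\qquad
\ket{f_\beta}=\cos\beta\ket{01}+\sin\beta\ket{10}.
\end{equation}
Together with $e_{\alpha-\pi/2}$ and $f_{\beta-\pi/2}$, they form an orthonormal basis. By Eq.~\eqref{eq:M}, $\bnu$ is the Bloch vector of $\ket{\alpha,\beta;\bnu}$ relative to the pair $e_\alpha,f_\beta$. Up to phases, the orthonormal bases of the span of this pair are therefore exactly the pairs $\ket{\alpha,\beta;\pm\bnu}$. The same holds for the orthogonal complement, with $\alpha$ and $\beta$ shifted by $-\pi/2$. It thus suffices to map an arbitrary two-dimensional subspace $V$ onto the span of some $e_\alpha,f_\beta$ by a local unitary.

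(ii) Apply the Takagi factorization~\cite{Horn2013} to the restriction of the form~\eqref{eq:form} to $V$. This gives an orthonormal basis $e,f$ of $V$ with $\Omega(e,f)=0$ and $C(e)\ge C(f)$. Local unitaries multiply $\Omega$ by a phase, so we may assume $e=e_\alpha$ with $0\le\alpha\le\pi/4$. The conditions $\inn{e}{f}=0$ and $\Omega(e,f)=0$ become
\begin{equation}
f_{00}\cos\alpha+f_{11}\sin\alpha=0,\qquad f_{00}\sin\alpha+f_{11}\cos\alpha=0.
\end{equation}
If $\alpha<\pi/4$, they force $f_{00}=f_{11}=0$. If $\alpha=\pi/4$, the coefficient matrix of $f$ is traceless. By convexity of the numerical range, conjugation by some unitary $U$ makes its diagonal zero. The local unitary $U\otimes U^*$ performs this conjugation and fixes $e$.

In both cases, $f$ is now a combination of $\ket{01}$ and $\ket{10}$. The local unitaries $\operatorname{diag}(1,e^{it})\otimes\operatorname{diag}(1,e^{-it})$ fix $e$ and adjust the relative phase of these two terms. We may thus take $f=f_\beta$ up to a phase, with $0\le\beta\le\pi/2$. The condition $C(e)\ge C(f)$ reads $\sin2\alpha\ge\sin2\beta\ge0$.

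(iii) The reduced state $\rho_A=MM^\dagger$ of $\ket{\alpha,\beta;\bnu}$ has entries satisfying
\begin{equation}
\rho_{00}-\rho_{11}=\tfrac{1+z}{2}\cos2\alpha+\tfrac{1-z}{2}\cos2\beta,\qquad
2\rho_{10}=x\sin(\alpha+\beta)+iy\sin(\beta-\alpha).
\end{equation}
Its Bloch vector is therefore the vector $\mathbf r$ of Eq.~\eqref{eq:bloch}, so its eigenvalues and eigenvectors are the stated $\lambda_k$ and $u_k$. Finally, $(\bra{u_k}\otimes I)\ket{\alpha,\beta;\bnu}=M^{\mathsf T}\ket{u_k^*}$. This gives Eq.~\eqref{eq:vectors}.

\section{Proof of Theorem~\ref{thm:two}} \label{app:two}

(i) Suppose that $\sin2\alpha\ge\sin2\beta\ge0$, and let $\delta$ and $\sigma$ be the numbers determined by Eq.~\eqref{eq:ab}. Then $0\le\delta\le\sigma$ and $\sigma+\delta\le2$. Let $c_\pm$ be the concurrences of $\ket{\alpha,\beta;\pm\bnu}$. Computing $2|\det M|$ gives
\begin{equation}
c_\pm=\Big|\tfrac{1\pm z}{2}e^{-i\varphi}\sin2\alpha-\tfrac{1\mp z}{2}e^{i\varphi}\sin2\beta\Big|=|d_\pm|, \label{eq:cpm}
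\end{equation}
where
\begin{equation}
d_\pm=\tfrac12(\delta\pm z\sigma)\cos\varphi-\tfrac i2(\sigma\pm z\delta)\sin\varphi.
\end{equation}
Since $y^2=(1-z^2)\sin^2\varphi$, it follows that
\begin{equation}
c_+^2-c_-^2=z\sigma\delta,\qquad
2(c_+^2+c_-^2)=\delta^2+z^2\sigma^2+(\sigma^2-\delta^2)y^2. \label{eq:squares}
\end{equation}
Shifting $\alpha$ and $\beta$ by $-\pi/2$ only changes the sign of $\det M$. The same formulas therefore apply to $\psi_3$ and $\psi_4$, with $\bnu'$ in place of $\bnu$.

(ii) We prove necessity. By Proposition~\ref{prop:normal}, we may assume that the basis has the form~\eqref{eq:basis}. The triangle inequality in Eq.~\eqref{eq:cpm} gives $c_++c_-\le\sigma$. Moreover,
\begin{align}
c_++c_-&\ge|d_++d_-|=|\delta\cos\varphi-i\sigma\sin\varphi|\ge\delta,\\
|c_+-c_-|&\le|d_++d_-^*|=\delta\,|\cos\varphi-iz\sin\varphi|\le\delta.
\end{align}
Applying these bounds to both pairs of basis vectors, we find
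\begin{equation}
|C_1-C_2|\le\delta\le C_3+C_4\le\sigma\le2-\delta\le2-|C_1-C_2|,
\end{equation}
and the same with the pairs exchanged. The resulting inequalities between the $C_i$ are exactly those in Eq.~\eqref{eq:region}.

(iii) We prove sufficiency. The zero list is realized by the computational basis. For any other list satisfying Eq.~\eqref{eq:region}, define $\delta$ and $\sigma>0$ by Eq.~\eqref{eq:ds}. The conditions~\eqref{eq:region}, together with $0\le C_i\le1$, give
\begin{equation}
\delta\le\min\{C_1+C_2,\ C_3+C_4\},\qquad \sigma+\delta\le2.
\end{equation}
Hence the angles in Eqs.~\eqref{eq:ab} and~\eqref{eq:xz} exist. Write $S=C_1+C_2$ and $D=C_1-C_2$. The vector~\eqref{eq:nu} has squared length
\begin{equation}
\cos^2\xi+\sin^2\xi\sin^2\zeta+\frac{S^2-\delta^2\cos^2\xi}{\sigma^2}\cos^2\zeta=1.
\end{equation}
Substitute it into Eq.~\eqref{eq:squares} and use $(\sigma^2-\delta^2)\sin^2\xi=S^2-\delta^2$. We obtain
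\begin{align}
c_+^2-c_-^2&=S\delta\cos\zeta=SD=C_1^2-C_2^2,\\
2(c_+^2+c_-^2)&=\delta^2+S^2\cos^2\zeta+(S^2-\delta^2)\sin^2\zeta=S^2+D^2=2(C_1^2+C_2^2).
\end{align}
Thus $\psi_1$ and $\psi_2$ have concurrences $C_1$ and $C_2$. The same calculation with $\bnu'$ gives $C_3$ and $C_4$, which proves Theorem~\ref{thm:two}.

\end{document}
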